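# Finite networks of bistable elements with delayed global coupling: exact stationary solution and the limits of finite closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ two-state elements whose switching rates depend on the state of the ensemble a time $\tau$ earlier. Kimizuka, Munakata and Rosinberg solved the stationary master equations for $N=2$ and time lags up to $\tau$, under a relation between the rates that makes the process time-symmetric. We remove these three restrictions. For every $N$ and all positive rates, the stationary probabilities, the correlation functions at all times and the power spectrum are given by series built from traces of finite matrices. Truncation at order $n$ leaves an error of at most $\exp[-(1-o(1))\,n\ln n]$. We also determine when a finite linear system can replace the series. For $N=2$ this happens exactly under the known relation. For $N\ge3$ it is impossible for Kramers, Arrhenius or Glauber rates, whatever the delay.

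## I. Introduction

Signals in a network take time to travel, and the units that receive them are usually noisy. A standard model combining these features is an ensemble of bistable elements driven by its own delayed average [1]. At weak noise each element reduces to an Ising spin. Delayed spin networks have recently been realized with superparamagnetic tunnel junctions, and analyzed by simulation, weak-coupling expansion and long-delay arguments [2].

The difficulty is that the equation for one-time probabilities involves two-time probabilities, and so on without end. For nonlinear systems this hierarchy is usually treated by small-delay expansions, system-size expansions or approximate closures [3–5]. The two-state model is solvable for $N=1$ [6] and for $N\to\infty$ [1].

The closest earlier work is that of Kimizuka, Munakata and Rosinberg (KMR) [7]. They showed that the process with $N=2$ is time-symmetric when its three rates obey $\gamma_0\gamma_2=\gamma_1^2$. They deduced the stationary probabilities and the correlation functions for $0\le t\le\tau$. They left longer times and the power spectrum open, and expected their solution to extend to more elements.

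Here we solve the stationary problem for all $N$, all positive rates and all times, without using time symmetry. The solution is an infinite series, and we prove that a finite solution of the KMR type does not extend to $N\ge3$ for the usual rate laws.

Several tools are borrowed. Successive delay intervals can be viewed as a Markovian chain of copies of the system, both classically [8] and in quantum optics, where steady states have been computed with tensor networks [9]. Rings of copies appear in deterministic delay dynamics [10]. Accelerating traces by a determinant is the method of periodic-orbit theory [11,12]. Minimal linear representations go back to Ref. [13]. To our knowledge, the convergence estimate for the delay problem and the obstructions to closure are new.

Section II defines the model. Section III gives the stationary solution and the results on closure, and Section IV concludes. Appendix A proves the convergence estimate. Appendices B and C prove the results on closure.

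## II. Model and master equations

Let $\mathbf s=(s_1,\dots,s_N)\in\{\pm1\}^N$ and $X=N^{-1}\sum_i s_i$. Spin $i$ flips at rate $\gamma_j>0$ when exactly $j$ components of $\mathbf s(t-\tau)$ are opposite to $s_i(t)$. For $N=2$ these are the rates $\gamma_0,\gamma_1,\gamma_2$ of Ref. [7]. For a quartic double well with coupling $\epsilon$ and noise strength $D$, Kramers' formula gives [1]

$$
\gamma_j=\frac{\sqrt{2+3\epsilon h}}{2\pi}\,e^{-(1+4\epsilon h)/4D},\qquad h=1-\frac{2j}{N}. \tag{1}
$$

Unless stated otherwise the $\gamma_j$ are arbitrary. We write $\Gamma=\max_j\gamma_j$ and $\gamma_*=\min_j\gamma_j$.

Let $W_z(x,y)$ be the rate of the transition $x\to y$ when the delayed configuration is $z$. The diagonal element $W_z(x,x)=-\lambda(x|z)$ is minus the escape rate. The hierarchy starts with

$$
\dot p(x,t)=\sum_{y,z}p(z,t-\tau;\,y,t)\,W_z(y,x). \tag{2}
$$

We seek all stationary multi-time averages, in particular $\psi_s(t)=\langle s_1(t)s_1(0)\rangle$ and $\psi_c(t)=\langle s_2(t)s_1(0)\rangle$.

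## III. Stationary solution for arbitrary $N$

### A. Transfer operator and rings

Cut the trajectory into segments $S$ of duration $\tau$. Define a measure $\mu$ on segments by summing over the initial state and the sequence of flipped spins, and integrating each of the ordered jump times with weight $\Gamma\,du$. Its total mass is $\Lambda=2^Ne^{N\Gamma\tau}$. Successive segments form a Markov chain with transition density

$$
K(S,S')=\mathbf 1_{\{S'(0)=S(\tau)\}}\prod_{u}\frac{W_{S(u)}\big(S'(u^-),S'(u)\big)}{\Gamma}\;
e^{-\int_0^\tau\lambda(S'(v)|S(v))\,dv}, \tag{3}
$$

where $u$ runs over the jumps of $S'$. Since $0\le K\le1$, the operator $Kf(S)=\int K(S,S')f(S')\,d\mu(S')$ is Hilbert–Schmidt on $L^2(\mu)$ and maps $L^2$ boundedly into $L^\infty$.

If $S'$ has $k$ jumps and starts at $S(\tau)$, then $K(S,S')\ge\rho(S')\equiv(\gamma_*/\Gamma)^ke^{-N\Gamma\tau}$. Any two configurations can be joined within one segment, so $K^2(S,S')\ge\text{const}\times\rho(S')$ for all $S,S'$. By Doeblin's theorem there is a unique invariant density $\pi$, which is approached exponentially fast, and $\pi=\pi K\le1$. Uniqueness also implies invariance under every time shift and under the spin symmetries. In particular $\langle s_i\rangle=0$.

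Let $\Pi f=\int\pi f\,d\mu$, regarded as a constant function, and put $Q=K-\Pi$. Then $Q^n=K^n-\Pi$ for $n\ge1$, and the spectral radius of $Q$ is less than one.

Now place $n\ge2$ copies $x_1,\dots,x_n$ of the system on a ring, with copy $a$ driven *without delay* by copy $a-1$. This is an ordinary Markov process, with the finite generator

$$
L_n(\mathbf x,\mathbf y)=\sum_{a=1}^nW_{x_{a-1}}(x_a,y_a)\prod_{b\ne a}\delta_{x_by_b},\qquad x_0\equiv x_n .
$$

Let $R_n$ be the cyclic shift, $R_n(\mathbf y,\mathbf x)=\prod_a\delta_{y_ax_{a+1}}$, and define

$$
T_n=\operatorname{tr}\big(e^{\tau L_n}R_n\big). \tag{4}
$$

Consider an observable $F=\prod_{i=1}^rf_i(\mathbf s(t_i))$ with $|f_i|\le1$ and times in $[0,m\tau)$, where $m\ge2$. Write $t_i=(a_i-1)\tau+u_i$ and label the factors so that $0\le u_1\le\dots\le u_r<\tau$. For $n\ge m$ define

$$
T_n[F]=\operatorname{tr}\Big(e^{u_1L_n}f_1^{(a_1)}e^{(u_2-u_1)L_n}\cdots f_r^{(a_r)}e^{(\tau-u_r)L_n}R_n\Big), \tag{5}
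$$

where $f^{(a)}$ is the diagonal matrix $f(x_a)$.

These finite traces are traces of the transfer operator. Indeed, $\operatorname{Tr}K^n$ is the integral of $\prod_aK(S_{a-1},S_a)$ with $S_0=S_n$. Without its indicator functions, this product is the path density of the ring process. The indicators require each copy to end where the next one starts, which is the effect of $R_n$. Hence

$$
T_n=\operatorname{Tr}K^n,\qquad T_n[F]=\operatorname{Tr}(A_FK^{n-m}),\qquad \langle F\rangle=\operatorname{Tr}(A_F\Pi). \tag{6}
$$

Here $A_F=F_1KF_2K\cdots F_mK$, and $F_a$ multiplies by the factors of $F$ belonging to the $a$th segment. Both $F_1K$ and $F_2K\cdots F_mK$ have kernels bounded by one. The trace norm therefore obeys $\|A_F\|_1\le\Lambda^2$, whatever $F$ and $m$.

### B. Probabilities, correlation functions and power spectrum

Define

$$
C(z)=\sum_{n\ge0}c_nz^n=\exp\Big[-\sum_{n\ge2}(T_n-1)\frac{z^n}{n}\Big], \tag{7}
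$$

so that $c_0=1$, $c_1=0$ and $nc_n=-\sum_{j=2}^n(T_j-1)c_{n-j}$. Since $T_n-1=\operatorname{Tr}Q^n$, this is the regularized determinant $\det_2(1-zQ)$ [14]. It is entire and has no zero in $|z|\le1$.

Appendix A proves the following estimate.

**Lemma 1.** *There is a constant $\kappa$, depending only on $N$ and $\Gamma\tau$, with the following property. Put*

$$
\delta_n=\exp\big[-n\ln n+\kappa\,n(\ln n)^{2/3}\big].
$$

*For $n\ge3$ one has $|c_n|\le\delta_n$. For every trace-class $A$, the function $B_A(z)=C(z)\operatorname{Tr}[A(1-zQ)^{-1}]$ is entire, and its $n$th Taylor coefficient is at most $\|A\|_1\delta_n$ in modulus.*

This yields the solution.

**Theorem 1.** *Let $N$, $\tau>0$ and the positive rates be arbitrary.*

*(a) Uniformly in $F$ and $m$,*

$$
\langle F\rangle=\frac{\sum_{j=0}^nc_j\,T_{m+n-j}[F]}{\sum_{j=0}^nc_j}+O(\delta_n). \tag{8}
$$

*(b) Let $\psi=\psi_s$ or $\psi_c$, and $0\le u<\tau$. The numbers $\beta_n(u)=\sum_{j=0}^nc_j\,\psi((n-j)\tau+u)$ obey $|\beta_n(u)|\le\Lambda\delta_n$ for $n\ge3$. With the entire function $B(z,u)=\sum_n\beta_n(u)z^n$,*

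$$
\sum_{n\ge0}z^n\psi(n\tau+u)=\frac{B(z,u)}{C(z)},\qquad |z|\le1, \tag{9}
$$

*and the power spectrum is*

$$
\int_{-\infty}^{\infty}\psi(t)e^{-i\omega t}dt=2\operatorname{Re}\,\frac{\int_0^\tau e^{-i\omega u}B(e^{-i\omega\tau},u)\,du}{C(e^{-i\omega\tau})}. \tag{10}
$$

*Proof.* For (a), take $A=A_F(1-\Pi)$. By Eq. (6), $\operatorname{Tr}(AQ^j)=T_{m+j}[F]-\langle F\rangle$ for all $j\ge0$. The $n$th coefficient of $B_A$ is therefore $\sum_{j\le n}c_j\,(T_{m+n-j}[F]-\langle F\rangle)$, and it is $O(\delta_n)$. Divide by $\sum_{j\le n}c_j$, which tends to $C(1)\ne0$.

For (b), let $g(S)=s_i(u)$, with $i=1$ or $2$, and let $A$ be the rank-one operator $Af=g\int\pi\,s_1(0)f\,d\mu$. Its trace norm is at most $\Lambda$. Since $\Pi g=0$, we have $\psi(n\tau+u)=\operatorname{Tr}(AQ^n)$. Thus $B(z,u)=B_A(z)$, which gives Eq. (9) and the bound. Equation (10) follows because $\psi$ is even, by permutation symmetry. ∎

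For example, the occupation probability $p(x)$ is Eq. (8) with $m=2$ and $T_n[F]=\operatorname{tr}(\mathbf 1_{\{x_1=x\}}e^{\tau L_n}R_n)$.

Long times do not require long rings. Rings of at most $2n+1$ copies give $\psi$ on $[0,(n+1)\tau)$ with error $O(\delta_n)$. They therefore give $B/C$ on the unit circle with error $O(n\delta_n)$. By Eqs. (9) and (10), this bounds the error in $\psi(t)$ for **all** $t$, and in the spectrum for **all** $\omega$. At fixed parameters, an accuracy $\eta$ thus needs matrices of size $\eta^{-o(1)}$.

The proof uses only that $F$ is a product of segment functionals bounded by one. It therefore covers the probability that a spin does not flip during $[0,t]$, which determines the residence-time distribution. In Eq. (5) one deletes the corresponding off-diagonal entries of $L_n$ during the relevant times.

The coefficient of $n\ln n$ in the bound on $c_n$ is optimal. Take the linear rates $\gamma_j=\bar\gamma(1-\alpha h)$ with $0<|\alpha|<1$. For any initial segment,

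$$
\tfrac{d}{dt}\langle X(t)\rangle=-2\bar\gamma\langle X(t)\rangle+2\bar\gamma\alpha\langle X(t-\tau)\rangle .
$$

Each root of $\nu+2\bar\gamma=2\bar\gamma\alpha e^{-\nu\tau}$ then gives an eigenfunction $X(\tau)+2\bar\gamma\alpha\int_0^\tau e^{-\nu u}X(u)\,du$ of $K$. Its eigenvalue is $e^{\nu\tau}=2\bar\gamma\alpha/(\nu+2\bar\gamma)$. These roots have $|\nu_j|\sim2\pi|j|/\tau$, so the number of zeros of $C$ grows at least linearly with the radius. A bound $|c_n|\le e^{-an\ln n}$ with $a>1$ would give $C$ order less than one, which is incompatible with this growth.

### C. When does the hierarchy close?

We now ask whether finitely many linear equations could replace the series. Let $k(t)\in\{0,\dots,N\}$ be the number of up spins. We say that the hierarchy **closes** if, for all $m\ge0$ and $0\le t_1\le\dots\le t_m\le\tau$, the stationary probabilities have the form

$$
p(k_1,t_1;\dots;k_m,t_m)=\ell\,U(0,t_1)E_{k_1}U(t_1,t_2)\cdots E_{k_m}U(t_m,\tau)\,r . \tag{11}
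$$

Here $\ell$ and $r$ are a row and a column vector on a finite-dimensional complex space $V$. The $E_k$ are complementary projectors, and

$$
\partial_tU(t',t)=U(t',t)H(t),\qquad U(t',t')=1,
$$

with $H(t)$ analytic on $[0,\tau]$. All these objects may depend on $\tau$ and on the rates, and no positivity is required.

Every embedding in a finite hidden Markov process is of this form. A representation for the full spin configuration gives one for $k$ by adding projectors, so excluding Eq. (11) excludes it too.

**Theorem 2.** *Let $\tau>0$.*

*(a) For $N=2$, the hierarchy closes if and only if $\gamma_0\gamma_2=\gamma_1^2$.*

*(b) For $N\ge3$, it does not close if*

$$
\gamma_0\ne\gamma_N\quad\text{and}\quad\gamma_0\gamma_N\ne\gamma_j\gamma_{N-j}\ \ \text{for all }0<j<N. \tag{12}
$$

*Nor does it close if $\gamma_j=\gamma_0q^j$ with $q\ne1$.*

The sufficiency in (a) is the KMR solution in matrix form. The other statements are new. Appendix B proves them by showing that each delay interval multiplies the necessary dimension by $N+1$, which a stationary state cannot sustain.

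Part (b) covers every law with $\gamma_0\ne\gamma_N$ for which $\ln\gamma_j$ is concave or convex in $j$. Indeed, $\ln(\gamma_j\gamma_{N-j})$ is then concave or convex, and symmetric under $j\to N-j$. It can take its end value at an interior point only if it is constant, and in that case $\ln\gamma_j$ is linear.

This includes Arrhenius, Glauber and Metropolis rates at any nonzero coupling. It also includes Eq. (1) for $0<|\epsilon|\le1/3$ and $D<1$. There $\ln\gamma_j$ is strictly concave, and $\ln(\gamma_N/\gamma_0)=2\epsilon/D-\operatorname{artanh}(3\epsilon/2)\ne0$.

In particular, the Arrhenius rates $\gamma_j=\gamma_0q^j$ are the direct generalization of the KMR relation. They close the hierarchy for $N=2$ and fail to do so for every larger $N$.

Equation (11) involves all multi-time probabilities, so an individual correlation function might still be elementary. The KMR correlation functions, for instance, are finite sums of exponentials on $[0,\tau]$. Appendix C shows that this too is exceptional.

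**Theorem 3.** *Let $N\ge2$. For Lebesgue-almost every $(\gamma_0,\dots,\gamma_N,\tau)$, the restriction of $\psi_s$ to $[0,\tau]$ is not a finite sum of exponentials with polynomial coefficients.*

## IV. Summary and conclusion

Equations (8)–(10) give the stationary state of any finite number of globally delay-coupled two-state elements, for arbitrary positive rates. They include the correlation functions beyond one delay and the power spectrum, which Ref. [7] left open. Theorems 2 and 3 show why an infinite series is needed: the KMR relation is necessary for finite closure at $N=2$, and the standard rate laws admit no finite closure at larger $N$.

The error estimate is asymptotic. Our constant $\kappa$ grows rapidly with $N\Gamma\tau$, and we have not tested the series numerically. Theorem 2 leaves undecided some special rates with $N\ge3$, all lying on the finitely many hypersurfaces excluded by Eq. (12). Theorem 3 is a statement about almost all rates, and does not decide the particular family (1) for $N\ge3$. All results concern the two-state model rather than the underlying Langevin equations.

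## Appendix A: Proof of Lemma 1

Write $\|\cdot\|_p$ for the Schatten norm. We use Matsaev's theorem on triangular truncation [15]: for real measurable functions $\varphi,\varphi'$ and $1<p\le2$, multiplying an integral kernel by $\mathbf 1_{\{\varphi(S)>\varphi'(S')\}}$ multiplies its $p$-norm by at most $c_*/(p-1)$. The constant $c_*\ge1$ is universal.

### 1. Schatten norms of the transfer operator

Split $K$ according to the sequences of configurations in $S$ and $S'$, with $k$ and $l$ jumps respectively, and the order in which these jumps interleave. For given $k$ and $l$ there are at most $4^NN^{k+l}2^{k+l}$ pieces.

On one piece the product of rates in Eq. (3) is a constant not exceeding one. The exponent is affine in the jump times $u_i$ of the two segments:

$$
-\int_0^\tau\lambda\,dv=-\lambda_{\rm final}\,\tau+\sum_iu_i\,\Delta\lambda_i,\qquad|\Delta\lambda_i|\le N\Gamma .
$$

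Apart from the indicator of the interleaving, the piece is therefore a rank-one kernel. Its norm is at most

$$
e^{N\Gamma\tau(k+l)}\sqrt{(\Gamma\tau)^{k+l}/(k!\,l!)} .
$$

The indicator is a product of at most $k+l$ step functions, each comparing a jump time of $S$ with one of $S'$. Apply Matsaev's theorem to each step function and sum over the pieces:

$$
\|K\|_p\le4^N\Big(\sum_k\frac{y^k}{\sqrt{k!}}\Big)^2\le2\cdot4^Ne^{2y^2},\qquad y=\frac{2Nc_*e^{N\Gamma\tau}\sqrt{\Gamma\tau}}{p-1}.
$$

The second inequality is Cauchy–Schwarz with weights $2^{-k}$. Since $\|\Pi\|_p\le\Lambda$, there is a constant $\kappa_0(N,\Gamma\tau)$ such that

$$
\|Q\|_p\le M_p\equiv e^{\kappa_0/(p-1)^2},\qquad1<p\le2. \tag{A1}
$$

### 2. Taylor coefficients

For complex $w$,

$$
|(1-w)e^w|\le\exp\min\big(|w|^2/2,\,2|w|\big)\le\exp(2|w|^p).
$$

Weyl's inequality for eigenvalues [14] then gives $|\det_2(1-Y)|\le\exp(2\|Y\|_p^p)$.

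For trace-class $A$ and $C(z)\neq0$,

$$
e^{\zeta\operatorname{Tr}A}\,{\det}_2(1-zQ+\zeta A)=C(z)\det\big(1+\zeta(1-zQ)^{-1}A\big).
$$

This is multiplicativity of the determinant when $Q$ is trace class, and it extends to Hilbert–Schmidt $Q$ by continuity. The left side is entire in $(z,\zeta)$. The derivative of the right side at $\zeta=0$ is $B_A(z)$. Thus $B_A$ is entire, and Cauchy's estimate on $|\zeta|=1/\|A\|_1$ gives

$$
|B_A(z)|\le\|A\|_1\exp\big[1+2(1+|z|M_p)^p\big].
$$

Apply Cauchy's estimate again on $|z|=n^{1/p}/M_p$. The $n$th coefficient is at most

$$
\|A\|_1\,e^{1+8n}\,M_p^{\,n}\,n^{-n/p}.
$$

Choose $p=1+(\ln n)^{-1/3}$ and use Eq. (A1) with $1/p\ge2-p$. The result is at most $\|A\|_1\delta_n$ for a suitable $\kappa$. The same argument applied to $|C(z)|\le\exp[2(|z|M_p)^p]$ bounds $c_n$. ∎

## Appendix B: Proof of Theorem 2

When the delayed value is $l$, the variable $k$ increases at rate $(N-k)a_l$ and decreases at rate $kb_l$, with $a_l=\gamma_l$ and $b_l=\gamma_{N-l}$. Call this generator $W_l$. We keep $a_l,b_l>0$ general, and call the data $(V,H,E_k)$ of Eq. (11) a *representation*.

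### 1. Advancing by one delay

Define a new representation $\Phi V$ by

$$
\Phi V=\mathbb C^{N+1}\otimes V,\qquad E'_k=|k\rangle\langle k|\otimes1,\qquad H'=1\otimes H+\sum_lW_l\otimes E_l .
$$

If the law of one segment is given by Eq. (11), the law of the next is

$$
\sum_k\big(\langle k|\otimes\ell\big)\,U'(0,t_1)E'_{k_1}\cdots E'_{k_m}U'(t_m,\tau)\,\big(|\mathbf 1\rangle\otimes E_kr\big), \tag{B1}
$$

where $|\mathbf 1\rangle$ is the vector of ones.

To see this, condition on the first path $l(\cdot)$. The second path starts at $l(\tau)$ and evolves with the ordered exponential of $W_{l(u)}$. Replace this exponential by a product of factors $e^{\Delta u\,W_{l(u_i)}}$ and average using Eq. (11). Each step becomes

$$
\exp\Big(\Delta u\sum_lW_l\otimes E_l\Big)\big(1\otimes U(u_i,u_{i+1})\big).
$$

As $\Delta u\to0$, the product formula and dominated convergence give Eq. (B1).

By linearity, the law after $n$ steps is represented on a finite direct sum of copies of $\Phi^nV$.

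### 2. Invariant subspaces

A *subrepresentation* is a family of subspaces $Y(t)\subset V$ that is invariant under the $E_k$ and satisfies $U(t',t)Y(t)=Y(t')$. For a smooth family, the second condition means that $\partial_t+H$ preserves its smooth sections. Subrepresentations correspond to subspaces $Y(0)$ invariant under all the matrices

$$
E_k(t)=U(0,t)E_kU(0,t)^{-1}.
$$

Call $V$ *regular* if $E_lHE_{l'}=0$ for $|l-l'|>1$, and $E_lHE_{l'}$ maps $E_{l'}V$ bijectively onto $E_lV$ for $|l-l'|=1$, at every $t$.

Put $a=\sum_la_lE_l$ and $b=\sum_lb_lE_l$. Then

$$
\begin{aligned}H'(|k\rangle\otimes v)={}&|k\rangle\otimes[H-Na+k(a-b)]v\\&+(N-k+1)|k-1\rangle\otimes av+(k+1)|k+1\rangle\otimes bv,\end{aligned} \tag{B2}
$$

where terms outside $0,\dots,N$ are omitted. Since $a$ and $b$ are invertible, $\Phi V$ is always regular.

**Lemma 2.** *Assume one of the following:*

1. *$N\ge2$ and Eq. (12) holds;*
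2. *$N\ge3$ and $\gamma_j=\gamma_0q^j$ with $q\ne1$;*
3. *$N=1$ and $a_0=b_0\ne a_1=b_1$.*

*If $V$ is regular, every subrepresentation of $\Phi V$ has the form $\mathbb C^{N+1}\otimes Y_0(t)$, with $Y_0$ a subrepresentation of $V$.*

*Proof.* Invariance under the $E'_k$ gives $Y=\bigoplus_k|k\rangle\otimes Y_k$, with smooth families $Y_k(t)$. By Eq. (B2), $bY_k\subset Y_{k+1}$ and $aY_{k+1}\subset Y_k$. All the $Y_k$ therefore have equal dimension, and

$$
Y_k=b^kY_0,\qquad abY_0=Y_0 .
$$

The diagonal term of Eq. (B2) shows that sections of $Y_0$ are preserved by each of the operators

$$
\nabla_k=b^{-k}(\partial_t+H)b^k-Na+k(a-b),\qquad k=0,\dots,N .
$$

Let $\mathcal A$ be the algebra of matrix functions that map $Y_0(t)$ into itself for each $t$. It contains $ab$ and the differences $\nabla_k-\nabla_0$. It also contains $P\nabla_0P'$ for any constant $P,P'\in\mathcal A$ with $PP'=0$, since no derivative survives in this product.

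We first show that $E_0\in\mathcal A$.

*Case 1.* By Eq. (12), $P=E_0+E_N$ is a spectral projector of $ab$, so it belongs to $\mathcal A$. Since $N\ge2$, we have $E_0HE_N=E_NHE_0=0$. Hence

$$
P(\nabla_1-\nabla_0)P=(\gamma_0-\gamma_N)(E_0-E_N),
$$

and $E_0\in\mathcal A$.

*Case 2.* With $H_\pm=\sum_lE_lHE_{l\pm1}$,

$$
\nabla_k-\nabla_0=(q^{-k}-1)H_++(q^k-1)H_-+k(a-b).
$$

The sequences $1,k,q^k,q^{-k}$ are independent solutions of a fourth-order recurrence, so they are independent on $k=0,1,2,3$. The equations for $k=1,2,3$ can therefore be solved for $a-b$. This is where $N\ge3$ is needed. The numbers $\gamma_l-\gamma_{N-l}$ are distinct, so $E_0$ is a polynomial in $a-b\in\mathcal A$.

*Case 3.* Here $E_0$ is itself a spectral projector of $ab$.

Now suppose $E_0,\dots,E_l\in\mathcal A$ with $l<N$, and let $P=1-E_0-\dots-E_l$. Then $\mathcal A$ contains

$$
(P\nabla_0E_l)(E_l\nabla_0P)=E_{l+1}HE_lHE_{l+1}.
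$$

By regularity this matrix is invertible on $E_{l+1}V$, and it vanishes on the other blocks. At each $t$, $E_{l+1}$ is thus a polynomial in it, so $E_{l+1}\in\mathcal A$.

By induction all the $E_l$ preserve $Y_0$. So do $a$ and $b$, which gives $Y_k=Y_0$. Finally, $\partial_t+H=\nabla_0+Na$ preserves the sections of $Y_0$. ∎

### 3. Absence of closure

Assume Eq. (11) under one of the hypotheses of Lemma 2. Apply the lemma $n-1$ times, starting from the regular representation $\Phi V$. Every subrepresentation of $\Phi^nV$ then has dimension divisible by $(N+1)^{n-1}$. The same holds for every composition factor of a direct sum $V_n$ of copies of $\Phi^nV$.

By stationarity, $V$ and such a sum $V_n$ represent the same probabilities. Each representation writes them as $\ell E_{k_1}(t_1)\cdots E_{k_m}(t_m)\tilde r$, with $\tilde r=U(0,\tau)r$. By analyticity the two expressions agree for unordered times as well. They therefore define the same linear functional $\phi$ on the free algebra $\mathcal F$ generated by symbols $e_k(t)$, with $\phi(1)=1$.

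Consider the nonzero left module

$$
\mathcal M=\mathcal F/\{x:\ \phi(yx)=0\text{ for all }y\in\mathcal F\}.
$$

In either representation, $x\tilde r\mapsto[x]$ is a well-defined module map from $\mathcal F\tilde r$ onto $\mathcal M$. Thus $\mathcal M$ is a subquotient of both $V$ and $V_n$. By the Jordan–Hölder theorem they share a composition factor. It follows that

$$
\dim V\ge(N+1)^{n-1}\quad\text{for every }n,
$$

which is impossible. This proves part (b), and the necessity in part (a) when $\gamma_0\ne\gamma_2$.

It remains to exclude $N=2$ with $\gamma_0=\gamma_2\ne\gamma_1$. The binary variable $y=\mathbf 1_{\{s_1\ne s_2\}}$ then flips at rate $2\gamma_{y(t-\tau)}$, whatever its present value. Closure for $k$ would give closure for $y$ by adding projectors. Case 3 rules this out.

### 4. The KMR case

For completeness we put the solution of Ref. [7] in the form (11), using an intertwining argument of the Rogers–Pitman type [16].

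Let $N=2$ and $q=\gamma_1/\gamma_0=\gamma_2/\gamma_1$. On the four spin configurations define $G(x,z)=q^{X(x)X(z)}$. Let $J(x,y)=\gamma_1$ if $x$ and $y$ differ by one flip, and $J(x,y)=0$ otherwise. Let $f=\gamma_0+\gamma_2$ on aligned configurations and $f=2\gamma_1$ on the others. For $y\ne x$,

$$
W_z(x,y)=J(x,y)\frac{G(y,z)}{G(x,z)},\qquad\lambda(x|z)=f(z)-(\gamma_2-\gamma_0)X(x)X(z).
$$

Thus $(JG)(x,z)=\lambda(x|z)G(x,z)$, and $\lambda(x|z)+f(x)$ is symmetric in $x$ and $z$. Consequently $H=J+\operatorname{diag}f$ commutes with $G$.

With $E_x=|x\rangle\langle x|$, consider the probability law

$$
p(x_1,t_1;\dots;x_m,t_m)=\frac{\operatorname{tr}\big[e^{t_1H}E_{x_1}e^{(t_2-t_1)H}\cdots E_{x_m}e^{(\tau-t_m)H}G\big]}{\operatorname{tr}(e^{\tau H}G)}. \tag{B3}
$$

Apply Eq. (B1) with configurations in place of $k$, and put $\langle\hat x|=\langle x|\otimes\langle x|G$. Up to the same normalization, the next segment has law

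$$
\sum_x\langle\hat x|\,e^{t_1H'}E'_{x_1}\cdots E'_{x_m}e^{(\tau-t_m)H'}\,\big(|\mathbf 1\rangle\otimes|x\rangle\big).
$$

The relations above give

$$
\langle\hat x|H'=\sum_yH(x,y)\langle\hat y|,\qquad\langle\hat x|E'_y=\delta_{xy}\langle\hat x|,\qquad\langle\hat y|\big(|\mathbf 1\rangle\otimes|x\rangle\big)=G(y,x).
$$

The next segment therefore has law (B3) again, so this is the stationary law. The trace is a sum of four matrix elements, which gives Eq. (11) with $\dim V=16$. ∎

## Appendix C: Proof of Theorem 3

For $0<\theta<1/(2d)$ define the Hankel determinant

$$
\Delta_d(\boldsymbol\gamma,\tau,\theta)=\det\big[\psi_s((i+j)\theta\tau)\big]_{i,j=1}^d .
$$

If $\psi_s$ is an exponential polynomial on $[0,\tau]$, its translates span a finite-dimensional space. Then $\Delta_d=0$ for all sufficiently large $d$ and all $\theta$.

We show that each $\Delta_d$ is analytic and is nonzero somewhere. Fix $\theta$ at a value where it is nonzero. Its zeros in $(\boldsymbol\gamma,\tau)\in(0,\infty)^{N+2}$ then form a null set, and the union over $d$ proves the theorem.

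### 1. Analyticity

Given $0<\vartheta<1$, rescale the parts $[0,\vartheta\tau]$ and $[\vartheta\tau,\tau]$ of every segment to two unit intervals. Give each jump unit weight in the reference measure. The kernel (3) then acts on a fixed space and is entire in $\boldsymbol\gamma,\tau,\vartheta$.

On compact parameter sets it is bounded by $\text{const}^{1+k}$, where $k$ is the number of jumps of $S'$. This bound is square integrable, so $K$ is an analytic family of operators. For positive rates the eigenvalue $1$ is simple and isolated, as in Section III A. Its projector $\Pi$ is therefore analytic [17].

In these coordinates $\psi_s(\vartheta\tau)=\operatorname{Tr}(\Pi F)$ with a fixed multiplication operator $F$. It is thus analytic, and so is $\Delta_d$.

### 2. A point where the determinant is nonzero

Choose nonconstant rates with $\gamma_j=\gamma_{N-j}$ and

$$
g\equiv2\gamma_*-N(\Gamma-\gamma_*)>0 .
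$$

This is possible for $N\ge2$. The flip rate is then a nonconstant function $\gamma(z)$ of the delayed configuration alone.

Consider an infinite chain of copies $x_0,x_1,\dots$ in which copy $n+1$ drives copy $n$. Its generator is

$$
\mathcal L=\sum_{n\ge0}\gamma(x_{n+1})\,\mathcal D_n ,
$$

where $\mathcal D_n$ generates independent unit-rate flips in copy $n$. It is self-adjoint with respect to the uniform product measure [18].

Let $\sigma$ be the first spin of copy $0$. If a function depends on copy $n$ and on no later copy, $\mathcal D_n$ does not annihilate it. Its image under $\mathcal L$ then depends on copy $n+1$ and on no later copy. The functions $\mathcal L^n\sigma$ are consequently linearly independent, and the spectral measure in

$$
\psi_\infty(t)=\langle\sigma,e^{t\mathcal L}\sigma\rangle=\int e^{-\nu t}\,dm(\nu)
$$

has infinite support. Hence $\det[\psi_\infty(i+j)]_{i,j=1}^d>0$, since it is the Gram determinant of the independent functions $e^{-\nu},\dots,e^{-d\nu}$.

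To compare $\psi_s$ with $\psi_\infty$, give each spin two Poisson clocks:

- At rate $2\gamma_*$ the spin is reset to a fair random sign.
- At rate $\Gamma-\gamma_*$ it reads its $N$ driving spins and flips with probability $(\gamma(z)-\gamma_*)/(\Gamma-\gamma_*)$.

Identify time $-n\tau+u$ of the delayed process with time $u$ of copy $n$, for $-\tau/2<u\le\tau/2$. These time intervals are disjoint, so the two processes can use the same clocks and random marks.

Trace the dependence of one spin backward in $u$. A lineage dies at a reset and produces at most $N$ new lineages at a reading. The expected number of lineages therefore decays at rate at least $g$. If all lineages die before reaching $u=-\tau/2$, the spin has the same value in both processes, regardless of the states at that time. Applying this to the spin at times $0$ and $t$ gives

$$
|\psi_s(t)-\psi_\infty(t)|\le4e^{-g\tau/2},\qquad0\le t\le\tau/2 .
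$$

With $\theta=1/\tau$ and $\tau$ large enough, it follows that $\Delta_d>0$. ∎
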